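# The relative speed threshold for the orbital stability of sums of ground states of coupled non-linear Klein-Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two orbitally stable ground states of a Klein-Gordon system can form an unstable pair, although they move away from each other. On the line, for non-linearities vanishing near the origin, we find the exact relative speed below which this can happen. Under a stronger condition on the speeds, we prove stability for general non-linearities in every dimension.

## Introduction

We ask whether ground states remain stable when several of them are sent away from each other. The equation is

$$\phi_{tt}-\Delta\phi+M^2\phi+DF(\phi)=0,\qquad \phi\colon\mathbb R\times\mathbb R^n\to\mathbb C^k.\tag{NLKG}$$

Here $M=\operatorname{diag}(M_i)$ is positive, and $\langle\cdot,\cdot\rangle$ will denote the real scalar product. We fix a non-zero matrix $A=\operatorname{diag}(a_i)$ of integers. We assume that $F\in C^1$, $F(0)=0$, and

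- **(A1)** $F(e^{i\theta A}\phi)=F(\phi)$;
- **(A2)** $|DF(\phi)|\le c(|\phi|^{r_1-1}+|\phi|^{r_2-1})$, with $2<r_1\le r_2<2^*$ (where $2^*=\infty$ if $n\le2$);
- **(A3)** $V(\phi):=\frac12|M\phi|^2+F(\phi)\ge c|\phi|^2$.

The phase space is $X=H^1\oplus L^2$. The energy $E$, momentum $P$ and charge $Q$ have densities

$$e=\tfrac12|\phi_t|^2+\tfrac12|D\phi|^2+V(\phi),\qquad p=-\langle\phi_t,D\phi\rangle,\qquad \varrho=-\langle\phi_t,iA\phi\rangle .$$

Solutions are understood to be continuous in $X$ and to satisfy the three local conservation laws. If $n=1$ and $F$ is smooth, every initial datum gives a unique global solution of this kind. We set

$$\mu=\min_{a_i\ne0}M_i/|a_i|,\qquad m_C=\inf_{Q=C}E,\qquad \Gamma_C=\{Q=C,\ E=m_C\}.$$

We call a charge $C$ *regular*, with *frequency* $\omega$, if

1. every sequence with $Q\to C$ and $E\to m_C$ is precompact up to translations;
2. $m$ is differentiable at $C$, with derivative $\omega\in(-\mu,\mu)$.

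The first property was established for scalar equations in [1] and, with one charge for each component, for coupled systems by Garrisi [7]. It gives the stability of $\Gamma_C$ by the argument of Cazenave and Lions [4]. Since $m_C$ is a concave function of $C^2$, differentiability fails for at most countably many charges.

Let $\Gamma_{C,v}$ be the Lorentz boost of $\Gamma_C$ with velocity $v$. Fix regular charges $C_1,\dots,C_N$ and distinct velocities $v_1,\dots,v_N$. Choose compact sets $K_j\subset\Gamma_{C_j,v_j}$ whose translates cover $\Gamma_{C_j,v_j}$, and put

$$\Sigma(t,r)=\Big\{\sum_j\Phi_j(\cdot-y_j)\ \Big|\ \Phi_j\in K_j,\ |y_j-v_jt|\le rt\Big\}.$$

The sum is *stable* if for every $\varepsilon>0$ there is $\delta>0$ such that every solution $\Phi=(\phi,\phi_t)$ on $[L,T]$, with $L\ge1/\delta$, satisfies

$$\operatorname{dist}(\Phi(L),\Sigma(L,\delta))<\delta\ \Longrightarrow\ \operatorname{dist}(\Phi(t),\Sigma(t,\varepsilon))<\varepsilon\quad\text{on }[L,T].$$

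Solutions converging to sums of stable standing waves were built by Bellazzini, Ghimenti and Le Coz [2]. For real Klein-Gordon equations, stability up to the unstable directions of the single solitons is due to Yuan [14] and to Chen and Jendrej [5].

For the Schrödinger equation, Martel, Merle and Tsai [9] proved the stability of sums for non-linearities which are flat at zero. On the line they require $(v_{j+1}-v_j)^2>4|\omega_{j+1}-\omega_j|$. One may suspect that such a condition is an artefact of the method. It has no counterpart in [14], and large speeds have been removed from the linear dispersive theory in [6]. We show that for Klein-Gordon systems it cannot be dropped.

We write $\gamma_j=(1-|v_j|^2)^{-1/2}$ and $\gamma_{jl}=\gamma_j\gamma_l(1-v_j\cdot v_l)$.

**Theorem A.** *Let $n=1$, $0<|\omega_1|,|\omega_2|<\mu$ and $-1<v_1<v_2<1$. Suppose that*

$$\mu(\gamma_{12}-1)<|\omega_1-\omega_2|.$$

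*There is a system satisfying (A1)–(A3), with this value of $\mu$ and with $F\in C^\infty$ vanishing near the origin, which has regular charges $C_1,C_2$ of frequencies $\omega_1,\omega_2$ whose sum with velocities $v_1,v_2$ is not stable.*

*More precisely, there are $\sigma\ne0$, $v_1'<v_1$ and $v_2'>v_2$ with the following property. For every $\delta>0$ and all large $L$, some solution satisfies, at some time $T>L$,*

$$\operatorname{dist}(\Phi(L),\Sigma(L,\delta))<\delta,\qquad \operatorname{dist}\big(\Phi(T),\Gamma_{C_1-\sigma,v_1'}+\Gamma_{C_2+\sigma,v_2'}\big)<\delta,$$

*and the two ground states stay at distance at least $cL$ on $[L,T]$.*

**Theorem B.** *Assume (A1)–(A3). A sum of ground states with regular charges is stable in each of the following cases:*

*(i) $n$ and $N$ are arbitrary, the frequencies have the same sign, and*

$$\min(|\omega_j|,|\omega_l|)\,(\gamma_{jl}-1)>|\omega_j-\omega_l|\quad\text{for }j\ne l;$$

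*(ii) $n=1$, $N=2$, $F$ vanishes near the origin, and $\mu(\gamma_{12}-1)>|\omega_1-\omega_2|$.*

By (ii), the threshold in Theorem A is exact. Its non-relativistic form, with $\mu=1/2$, is the condition of [9]. Theorem B assumes neither uniqueness nor non-degeneracy of the minimizers, and (i) needs no flatness or sign condition on $F$.

The instability is caused by a small wave packet which bounces between the two ground states. It changes its charge at each reflection, so each round trip moves some charge from one ground state to the other. The energy released pays for the Doppler loss, and the packet returns with its original frequency. It is never used up, so it can move an amount of charge independent of its size.

Conversion of frequencies by a standing wave is described in the physics papers [12, 3]. The authors of [3] ask whether trapped radiation can cause an instability, and observe none in their model. Total reflection through closed channels is the Fano effect [11]. To our knowledge, no unstable sum of receding stable ground states was known.

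The non-linearity of Theorem A is built for the purpose and has several components. We claim no instability for scalar equations or for $n\ge2$. We also leave open the case of equality and, for general $F$, the speeds between the threshold and condition (i).

## 1. The variational setting

For $|v|<1$, let $\Lambda_v$ be the dilation by $\gamma=(1-|v|^2)^{-1/2}$ in the direction of $v$. Given $\omega\in\mathbb R$, write $\phi=e^{i\gamma\omega(v\cdot x)A}u(\Lambda_vx)$. Completing the square gives

$$e-v\cdot p-\frac\omega\gamma\varrho=\frac12\Big|\phi_t+v\cdot D\phi+\frac{i\omega}\gamma A\phi\Big|^2+\Big(\frac12|Du|^2+V(u)-\frac{\omega^2}2|Au|^2\Big)\circ\Lambda_v.\tag{1}$$

If $|\omega|<\mu$, the quadratic part of (1) is positive definite in $(\phi,D\phi,\phi_t)$.

For a regular charge, the elements of $\Gamma_C$ minimize $E-m_Q$, so they have the form $(u,-i\omega Au)$. Comparison with $e^{i(\kappa\cdot x)A}u$ gives $\int\langle Du,iAu\rangle=0$. The set $\Gamma_{C,v}$ consists of the states built from such $u$ for which the square in (1) vanishes. Their charge is $C$. We put $H_v=\gamma(E-v\cdot P)$.

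**Lemma 1.** *We have $H_v\ge m_Q$ on $X$. If $C$ is regular, then $(E,P)=m_C\gamma(1,v)$ on $\Gamma_{C,v}$, and every sequence with $Q\to C$, $H_v\to m_C$ approaches $\Gamma_{C,v}$.*

*Proof.* If $A\phi=0$ the inequality is trivial. Otherwise take $\omega=Q/(\gamma\|A\phi\|^2)$ in (1). Then $(u,-i\omega Au)$ has charge $Q$, and

$$H_v=E(u,-i\omega Au)+\frac\gamma2\Big\|\phi_t+v\cdot D\phi+\frac{i\omega}\gamma A\phi\Big\|^2 .$$

This gives the inequality and, by regularity, the last statement. For $\Phi\in\Gamma_{C,v}$, the function $v'\mapsto H_{v'}(\Phi)$ attains its minimum $m_C$ at $v$. Hence $P=vE$ and $E=\gamma m_C$. ∎

## 2. The non-linearity

In Sections 2–4 we work under the hypotheses of Theorem A. Replacing $A$ by $-A$ reverses all frequencies, so we may suppose that $\omega_1>\omega_2$.

We use the Minkowski product $(t,x)\cdot(t',x')=tt'-xx'$. Let $U_j=\gamma_j(1,v_j)$ and

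$$\varpi=\frac{(\gamma_{12}\omega_1-\omega_2)\,U_2-(\omega_1-\gamma_{12}\omega_2)\,U_1}{\gamma_{12}^2-1}.$$

Then $\varpi\cdot U_j=\omega_j$. By hypothesis, the coefficients of $U_2$ and $-U_1$ are positive, and their sum $(\omega_1-\omega_2)/(\gamma_{12}-1)$ exceeds $\mu$. This persists if we decompose $\varpi$ along two nearby unit vectors, with velocities $c_+>v_2$ and $c_-<v_1$.

Therefore there are integers $a_+>0>a_-$ and future timelike vectors $p_\pm=(p_\pm^0,p_\pm^1)$, with velocities $c_\pm$, such that

$$p_+-p_-=J\varpi,\qquad J:=a_+-a_-,\qquad M_\pm:=(p_\pm\cdot p_\pm)^{1/2}>\mu|a_\pm|.\tag{2}$$

We first construct ground states which can absorb the energy-momentum $s\varpi$ together with the charge $s$.

**Lemma 2.** *Let $0<\omega_0<\min|\omega_j|$. There is a smooth $h\colon[0,\infty)\to(\omega_0^2,\mu^2]$ such that $h=\mu^2$ near $0$, $h'<0$ wherever $h<\mu^2$, and $h-\omega_0^2$, $h'$ decay exponentially. Moreover, for $\omega$ near $|\omega_1|$ or $|\omega_2|$, the function*

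$$d(\omega)=\int_0^\infty(h(\rho)-\omega^2)_+^{1/2}\,d\rho$$

*lies strictly above its tangent at $\omega$ on the rest of $[\omega_0,\mu]$, and*

$$d''>0,\qquad(\omega^2-\varpi\cdot\varpi)\,d''=d-\omega d'.\tag{3}$$

*Proof.* For $h_0=\omega_0^2+(\mu^2-\omega_0^2)e^{-\rho}$ we find

$$-d_0'(\omega)=\int_1^{\mu^2/\omega^2}(\tau-1)^{-1/2}(\tau-\omega_0^2/\omega^2)^{-1}d\tau,$$

so $d_0''>0$. Fix a compact interval $I\subset(\omega_0,\mu)$ with the $|\omega_j|$ in its interior. Modify $h_0$ on a short initial interval so that it is constant near zero. The resulting $d$ is close to $d_0$, uniformly and in $C^2(I)$.

Let $d_*$ solve the equation in (3) with the same value and slope as $d$ at $|\omega_j|$. Since $\varpi$ is not parallel to $U_j$, we have $\omega_j^2>\varpi\cdot\varpi$, so $d_*''>0$ there. For each distinct value $|\omega_j|$, add to $d$ the function

$$\zeta\big(\log|\omega-|\omega_j||/\log\delta\big)\,(d_*-d),$$

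where $\zeta$ increases from $0$ to $1$ on $[1,2]$. The new second derivative is a convex combination of $d''$ and $d_*''$, up to $O(1/|\log\delta|)$. So it is positive on $I$.

Write the total correction as $k(\omega^2)$. It tends to zero in $W^{2,3}$ as $\delta\to0$. By Abel's formula,

$$k(\omega^2)=\int(\eta-\omega^2)_+^{1/2}r(\eta)\,d\eta,\qquad r(\eta)=\frac2\pi\int_\eta^\infty\frac{k''(\tau)}{\sqrt{\tau-\eta}}\,d\tau,$$

and $r\to0$ uniformly. The correction is therefore realized by adding $\int_\eta^\infty r$ to the inverse function $h^{-1}(\eta)$, which remains strictly decreasing.

The tangent property holds on $I$ by convexity. It holds outside $I$ because the new $d$ is close to $d_0$, uniformly and in $C^1(I)$. ∎

We extend $d$ evenly. Let $u_\omega$ be the even solution of $u'^2=u^2(h(u^2)-\omega^2)$ which decreases strictly on $x>0$ and has $h(u(0)^2)=\omega^2$. Its charge is $C=\omega\|u_\omega\|^2=-d'(\omega)$.

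Put $C_j=-d'(\omega_j)$ and $m(C)=d(\omega)+\omega C$. Then $m'=\omega$, and (3) says that $(m^2)''=2\varpi\cdot\varpi$. Hence, for small $s$,

$$m(C_j+s)\,U_j(s)=m(C_j)\,U_j+s\varpi\tag{4}$$

defines a unit timelike vector $U_j(s)$. Its velocity $v_j(s)$ is strictly increasing. Differentiation shows that $\varpi\cdot U_j(s)=\omega_j(s):=m'(C_j+s)$.

When $j$ and $s$ are understood, we write $v,\gamma,\omega$ for the corresponding values. We set

$$E_\pm=p_\pm\cdot U_j(s),\qquad\kappa_\pm=(E_\pm^2-M_\pm^2)^{1/2}=\gamma p_\pm^0|c_\pm-v|.$$

By (2), the number $\lambda_s:=E_\pm-\omega a_\pm$ **does not depend on the sign**. This resonance holds for every small $s$, with the same vectors $p_\pm$.

The field will be $\phi=(\psi,w)$, where $\psi\in\mathbb C^2$ has mass $\mu$ and weight $1$. In formulas involving $w$ only, $M$ and $A$ denote the corresponding blocks. Consider

$$f''+\big((\lambda+\omega A)^2-M^2\big)f=W(x)f,\qquad\lambda\in\mathbb R.\tag{5}$$

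A *trapped state* is a non-zero solution with $f'\in L^2$.

**Lemma 3.** *One can choose the components of $w$, two of which, $e_\pm$, have masses $M_\pm$ and weights $a_\pm$, and Hermitian matrices $W_{j,s}(x)$ with the following properties. They are smooth in $(s,x)$, even and compactly supported in $x$, and constant near $x=0$. Moreover:*

*(a) $M^2+W_{j,s}\ge\mu^2A^2+c$ for some $c>0$;*

*(b) for $\lambda=\lambda_s$, equation (5) has a solution $\Psi_{j,s}$, smooth in $s$, which decays exponentially as $(-1)^jx\to+\infty$ and, for large $|x|$ on the other side, equals*

$$B(x)=\kappa_+^{-1/2}e^{i\kappa_+x}e_++\kappa_-^{-1/2}e^{-i\kappa_-x}e_-;$$

*(c) for $s=0$ there are no trapped states, for any $\lambda$.*

*Proof.* We treat $j=2$. For $j=1$, perform the same construction and replace $\Psi(x),W$ by $\overline{\Psi(-x)},\overline W$.

*Step 1: total reflection.* Add three components $e_1,e_2,e_3$ of weight $a_+$ and a common mass $M_c>E_+$. Let $\Pi$ be the projection on them. Put $\kappa^2=M_c^2-E_+^2$, $e_R=e_1+e_2$ and $e_L=e_1-e_2$.

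Let $\theta$ be a smooth step which increases from $0$ to $\pi/2$ on $[1,2]$. Let $g$ be smooth and odd, linear near $0$, positive on $x>0$, and equal to $1$ on $x\ge1$. For large $\ell$, put

$$G(x)=\exp\Big(-\kappa\int_0^x\sin\theta(y/\ell-1)\,dy\Big).$$

With $\theta=\theta(|x|/\ell)$, define

$$\Psi=\begin{cases}\cos\theta\,e_L+\sin\theta\,B(x),&x\le-\ell,\\ e_1+g(x/\ell)\,e_2,&|x|\le\ell,\\ G(x)(\cos\theta\,e_R+\sin\theta\,e_3),&x\ge\ell.\end{cases}$$

Let

$$W_0=\big((G''/G)(|x|)-\kappa^2\big)\Pi+\ell^{-2}(g''/g)(x/\ell)\,e_2e_2^*.$$

The error $R=\Psi''+((\lambda_s+\omega A)^2-M^2-W_0)\Psi$ is $O(1/\ell)$ and is supported in $\ell\le|x|\le2\ell$. Since $\operatorname{Im}\Psi^*\Psi'\equiv0$, the product $\Psi^*R$ is real. So

$$W_1=\frac{R\Psi^*+\Psi R^*}{|\Psi|^2}-\frac{(\Psi^*R)\,\Psi\Psi^*}{|\Psi|^4}$$

is Hermitian and maps $\Psi$ to $R$. It acts in $N_R=\operatorname{span}(e_R,e_3)$ for $x>0$, and in the orthogonal space $N_L=\operatorname{span}(e_L,e_+,e_-)$ for $x<0$.

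Thus $W=W_0+W_1(x)+W_1(-x)$ satisfies (b). It satisfies (a) for large $\ell$, because $M_c^2-\kappa^2>M_+^2$.

*Step 2: the trapped states of this five-component system.* Outside the support of $W$, each component of a trapped state is a multiple of a real exponential, possibly a constant. The $i$-th component vanishes there if $|\lambda+\omega a_i|>M_i$. Hence $\lambda$ is bounded, and the pairs $(\lambda,f)$ with unit Cauchy data at $0$ form a compact set. By (a) and integration by parts, $|\lambda|\ge2M_d$ for some $M_d>0$.

We claim that a trapped state cannot lie in $\operatorname{span}(\Psi(x),\Psi(-x))$ for all $|x|>\ell$. Suppose it does. For large $|x|$, its $N_L$ part is pointwise a multiple of $B(-|x|)$, whose two components have an oscillating ratio. So this part vanishes for large $|x|$. Since (5) decouples on $|x|\ge\ell$, it vanishes on all of that set.

Thus $f=\beta(x)\Psi$ on $x\ge\ell$, and

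$$(\beta''+c_\lambda\beta)\Psi+2\beta'\Psi'=0,\qquad c_\lambda=(\lambda+\omega a_+)^2-E_+^2.$$

Where $\theta'\neq0$, the vectors $\Psi$ and $\Psi'$ are independent. So $\beta$ is a non-zero constant there, and $c_\lambda=0$. By uniqueness, $f=\beta\Psi$ on $[-\ell,\infty)$. This contradicts $\Psi(-\ell)=e_L\in N_L$.

*Step 3: removal of the trapped states.* Take $s=0$. It suffices to consider even or odd states. Fix an even bump $b_0\ge0$, constant and positive near $0$. The equation

$$-z''+(b_0+M_d^2-\lambda^2)z=0\tag{6}$$

has no trapped states. Given $(\lambda,f)$, let $z$ be the real solution of (6) with the parity of $f$ and unit Cauchy data.

By Step 2 and compactness, there are even functions $Y_1,\dots,Y_D\in C_c^\infty(\{|x|>\ell\},\mathbb C^5)$, pointwise orthogonal to $\Psi(\pm x)$, such that for each trapped state one of the integrals $\int zY_i^*f$ is non-zero. Add $D$ components of weight $0$ and mass $M_d$, and take the potential

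$$\begin{pmatrix}W&\delta Y\\ \delta Y^*&b_0\end{pmatrix},\qquad Y=(Y_1,\dots,Y_D).$$

For $s\ne0$, we project the $Y_i$ on the orthogonal complement of the new vectors $\Psi(\pm x)$. Then (b) persists, and so does (a) for small $\delta$. The same $D$ and $M_d$ can be used for both $j$.

Suppose that there are normalized even or odd trapped states $(f_\delta,\tilde f_\delta)$ with $\delta\to0$. Along a subsequence they converge to $(f,0)$, where $f$ is a trapped state of Step 2. Hence $|\lambda_\delta|>M_d$ for small $\delta$, and $\tilde f_\delta$ has compact support. Testing its equation with the solution $z_\delta$ of (6) gives $\int z_\delta Y_i^*f_\delta=0$ for all $i$. The limit contradicts the choice of the $Y_i$. ∎

Let $\nu_j(s)$ be the unit vector of $\mathbb R^2$ with positive entries whose second entry has square $\frac j3\,C_j/(C_j+s)$. Put $\psi_{j,s}=u_{\omega_j(s)}\nu_j(s)$.

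The direction of $\psi_{j,s}(x)$ determines $(j,s)$, and its length then determines $|x|$. So there is a smooth Hermitian $\mathbf W$, compactly supported in the open quadrant, such that

$$\mathbf W(\psi_{j,s}(x))=W_{j,s}(x)\quad\text{for small }s.$$

To obtain it, extend constantly along rays beyond $\psi_{j,s}(0)$ and multiply by a cut-off with values in $[0,1]$. This preserves (a). We define

$$V(\psi,w)=\tfrac12|\psi|^2h(|\psi|^2)+\tfrac12\langle(M^2+\mathcal W(\psi))w,w\rangle,$$

$$\mathcal W(\psi)=e^{i(\arg\psi_1)A}\,\mathbf W(|\psi_1|,|\psi_2|)\,e^{-i(\arg\psi_1)A}.$$

The corresponding $F$ is smooth, vanishes near the origin and satisfies (A1)–(A3). It is also invariant under a change of phase of $\psi_2$ alone, or of $w$ alone.

**Proposition 1.** *Every $C$ near $C_1$ or $C_2$ is regular, and $m_C=m(C)$. The set $\Gamma_C$ consists of the standing waves with $w=0$ and $\psi=u_\omega(\cdot-y)\nu$, where $\nu\in\mathbb C^2$ and $|\nu|=1$.*

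*Proof.* Let $C>0$; the other case is symmetric. Given a state, translate it so that $u=|\psi|$ is maximal at $0$, and put $\omega'=h(u(0)^2)^{1/2}$. By (1) and Lemma 3(a),

$$\begin{aligned}E\ge{}&d(\omega')+\omega'Q+\tfrac12\|\phi_t+i\omega'A\phi\|^2+c\|w\|_{H^1}^2\\&+\tfrac12\big(\|\psi'\|^2-\|u'\|^2\big)+\tfrac12\big\|u'+\operatorname{sgn}(x)\,u\sqrt{h(u^2)-\omega'^2}\big\|^2 .\end{aligned}$$

The tangent property gives $m_C=m(C)$, with equality at the stated waves.

Along a sequence with $Q\to C$ and $E\to m_C$, we get $\omega'\to\omega$, and the last four terms tend to zero. In particular $\|u\|\to\|u_\omega\|$. A weak limit of $u$ solves the first-order equation with $u(0)=u_\omega(0)$. So it is $u_\omega$, possibly with a plateau inserted at the top. Lower semi-continuity of the $L^2$ norm excludes the plateau.

Thus a subsequence of $\psi$ converges in $L^2$ to the profile of a minimizer. Since the energies converge, the states converge in $X$. The limit has $|\psi|>0$ and $\|\psi'\|=\||\psi|'\|$, so $\psi/|\psi|$ is constant, as in the last section of [7]. ∎

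The charge of $\psi_2$ is conserved separately and determines $|\nu_2|$. So each of these standing waves is also stable on its own, up to translations and the two phases.

## 3. Linear estimates

Let $Z_{j,s}$ be the boost of $\psi_{j,s}$ with velocity $v_j(s)$. Translate it by $y$ and multiply its first field by $e^{-i\theta}$. With $\xi=x-y$, the potential $\mathcal W$ becomes $e^{-i\theta A}W^\sharp_{j,s}(\xi)e^{i\theta A}$, where

$$W_{j,s}^\sharp(\xi)=e^{i\gamma\omega v\xi A}\,W_{j,s}(\gamma\xi)\,e^{-i\gamma\omega v\xi A}.$$

Fix $R_0\ge1$ so that $\mathcal W(\psi)$ vanishes on $|\xi|\ge R_0-1$ whenever $\psi$ is close to such a state. For $\mathbf b=(b,\tilde b)$, put

$$\mathbf L_{\mathcal V}\mathbf b=(\tilde b,\ b_{xx}-M^2b-\mathcal Vb),\qquad\|\mathbf b\|_\pm=\|\langle\xi\rangle^{\pm2}(b,b_x,\tilde b)\|_{L^2}.$$

The next lemma is a local energy decay estimate. The persistence of such estimates under slow variations is a known principle, see [10].

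**Lemma 4.** *Fix $j$ and take $s=0$. There are $\delta_*,R_*,C_*>0$ with the following property. Let $y(t),\theta(t)$ be of class $C^2$ on $[T_0,T]$, and let $\mathcal V$ be supported in $|\xi|\le R_0$. Suppose that*

$$|\dot y-v|+|\dot\theta-\omega/\gamma|+|\mathcal V-e^{-i\theta A}W_{j,0}^\sharp e^{i\theta A}|\le\delta_* .$$

*If $\partial_t\mathbf b=\mathbf L_{\mathcal V}\mathbf b+\mathbf r+\mathbf f$ and $\mathbf f$ vanishes on $|\xi|\le R_*$, then*

$$\sup\|\mathbf b\|^2+\int\|\mathbf b\|_-^2\le C_*\Big(\|\mathbf b(T_0)\|^2+\int\|\mathbf r\|_+^2+\|\mathbf f\|\|\mathbf b\|+(|\ddot y|+|\ddot\theta|)\|\mathbf b\|^2\Big).$$

*Proof.* We may assume that $\mathcal V=e^{-i\theta A}W^\sharp_{j,0}e^{i\theta A}$, since the difference can be put into $\mathbf r$ and absorbed. Let $\Xi$ be the last bracket plus $\int\|\mathbf r\|_+\|\mathbf b\|_-$. It suffices to bound the left side by $C\Xi$. Put $\Theta=\iint_{|\xi|\le R_0}|b|^2$.

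*Step 1: energy.* Consider $\int e-\dot yp-\dot\theta\varrho$ for the linear system, with $\frac12\langle\mathcal Vb,b\rangle$ included in $e$. It is coercive by (1) and Lemma 3(a). Since $\mathcal V_t=-\dot y\mathcal V_x-i\dot\theta[A,\mathcal V]$, its derivative involves only the sources and $\ddot y,\ddot\theta$. Hence $\sup\|\mathbf b\|^2\le C\Xi$.

*Step 2: virial identity.* For $R\ge R_0$, put

$$\rho=1+|\xi|/R,\qquad\chi=\xi/\rho,\qquad\Gamma=(1-\dot y^2)^{-1/2},\qquad Yb=\Gamma^2(b_x+\dot y\tilde b).$$

Let $k=\chi''/4$ on $|\xi|\ge1$, interpolated linearly in between. Let $e_0$ be the free energy density, and set

$$I=\int\Gamma^4\chi(p-\dot ye_0)-\tfrac12\Gamma^2\chi'\langle b,\tilde b\rangle+\Gamma^2\dot y\,k|b|^2 .$$

Up to terms whose time integral is at most $C_R\Xi$,

$$\dot I=\int\chi'|Yb|^2+(\tfrac12\chi''+2k)\langle b,Yb\rangle+k'|b|^2+\Gamma^2\langle\mathcal Vb,\chi Yb+\tfrac12\chi'b\rangle .$$

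Put $\alpha_1=|Yb|/\rho$ and $\alpha_2=|b|/(R\rho^2)$. On $|\xi|\ge R_0$ the integrand is at least

$$\alpha_1^2-2\alpha_1\alpha_2+\tfrac32\alpha_2^2\ge\tfrac15(\alpha_1^2+\alpha_2^2).$$

On $|\xi|\le R_0$ it is at least $\frac18|Yb|^2-C|b|^2$. Therefore

$$\iint\rho^{-2}|Yb|^2+R^{-2}\rho^{-4}|b|^2\le C\Theta+C_R\Xi,\tag{7}$$

with $C$ independent of $R$. Now differentiate $\int\rho^{-4}\langle b,\tilde b\rangle$ and use $|\tilde b|^2-|b_x|^2\ge c|\tilde b|^2-C|Yb|^2$. This gives

$$\int\|\mathbf b\|_-^2\le C_R(\Theta+\Xi).\tag{8}$$

*Step 3: estimate of $\Theta$.* Put

$$\mathcal D_0=\partial_t-v\partial_\xi-i\tfrac\omega\gamma A,\qquad P_0=\mathcal D_0^2-\partial_\xi^2+M^2+W_{j,0}^\sharp,\qquad Y_0=\gamma^2(\partial_\xi+v\mathcal D_0).$$

On functions $e^{-i\lambda t/\gamma}e^{i\gamma v(\lambda+\omega A)\xi}f(\gamma\xi)$, the equation $P_0u=0$ is (5), and $Y_0$ acts as $f\mapsto\gamma f'$. Given $\Lambda$ and $\delta$, there are $R$ and $C$ such that, at each time frequency of modulus at most $\Lambda$,

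$$\|u\|_{L^2(-R_0,R_0)}\le\delta\|Y_0u\|_{L^2(-R,R)}+C\|P_0u\|_{H^{-1}(-R,R)}.\tag{9}$$

Indeed, normalized counterexamples with $R=C\to\infty$ would be bounded in $H^1_{loc}$. A limit would be a trapped state.

Take $u=\zeta(t)e^{i\theta A}b(t,y+\xi)$, where $\zeta$ cuts off within distance $1$ of the ends of $[T_0,T]$. Then $\Theta\le\iint_{|\xi|\le R_0}|u|^2+C\Xi$. By (8) with $R=R_0$, the time frequencies above $\Lambda$ contribute at most $C\Lambda^{-2}(\Theta+\Xi)$.

In the equation for $u$, the operator $\mathcal D_0$ is replaced by $\mathcal D=\partial_t-\dot y\partial_\xi-i\dot\theta A$, and

$$\mathcal D^2-\mathcal D_0^2=\mathcal D_0(\mathcal D-\mathcal D_0)+(\mathcal D-\mathcal D_0)\mathcal D.$$

By (8), the low-frequency part of $P_0u$ therefore has squared norm at most $C_{R,\Lambda}(\delta_*^2\Theta+\Xi)$ in $L^2_tH^{-1}(-R,R)$. Now (7), (9) and Plancherel's theorem give

$$\Theta\le\big(C\Lambda^{-2}+C\delta^2+C_{\Lambda,\delta}\,\delta_*^2\big)\Theta+C_{\Lambda,\delta}\,\Xi.$$

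We choose $\Lambda$ and $\delta$, then $R_*=R$, and finally $\delta_*$. Then $\Theta\le C\Xi$, and (8) concludes the proof. ∎

Next we describe the packets. Fix a sign, write $p=p_\pm$ and $c=c_\pm$, and let $\beta>0$ be small. Put $\epsilon(\kappa)=(M_\pm^2+(p^1+\kappa)^2)^{1/2}-p^0$. Fix a compact interval around $0$ on which $|\epsilon'-c|<\beta/2$.

An *envelope* is a function $\alpha(t)\in L^2$ with spectrum in this interval and $\hat\alpha(t)=e^{-it\epsilon}\hat\alpha(0)$. Then $\alpha e^{-ip\cdot(t,x)}e_\pm$ is an exact free wave. The $L^2$ norm of every derivative of $\alpha$ is controlled by $\|\alpha_x\|$.

**Lemma 5.** *Let $y$ be Lipschitz on $\mathbb R$, with $c-\dot y$ of constant sign and $|c-\dot y|\ge2\beta$.*

*(a) Every envelope satisfies $\|\alpha(t,y(t)+\xi)\|_{L^2_t}\lesssim\|\alpha\|$, uniformly in $\xi$.*

*(b) If $\zeta\in H^1(\mathbb R)$ is supported in a bounded interval $I$, there is an envelope with*

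$$\|\alpha_x\|+\|\alpha(t,y(t))-\zeta(t)\|_{L^2_t}\lesssim\|\zeta'\|.$$

*At distance $\ell$ from the union of the cones $|x-y(\tau)-c(t-\tau)|\le\beta|t-\tau|$, $\tau\in I$, it is $O(\ell^{-\infty}\|\zeta'\|_{L^1})$.*

*Proof.* Let $G(t,x)=\frac1{2\pi}\int\chi(\kappa)e^{i(\kappa x-\epsilon t)}d\kappa$, where $\chi$ is a smooth cut-off supported in $|\epsilon'-c|<\beta/2$. By non-stationary phase, $G$ decays rapidly in $|t|+|x|$ on $|x-ct|\ge\beta|t|$. So the kernel $G(t-\tau,y(t)-y(\tau))$ is bounded on $L^2$, and the $TT^*$ argument gives (a).

For (b), take $\chi$ supported in the fixed interval, with $\chi(0)=1$. Put $H(t,x)=\int_x^\infty G(t,x')\,dx'$ and

$$\alpha(t,x)=\operatorname{sgn}(c-\dot y)\int\zeta'(\tau)\,H(t-\tau,x-y(\tau))\,d\tau .$$

Up to rapidly decaying errors, $H$ equals $1$ to the left of the cone and $0$ to its right. Since $\int\zeta'=0$, this gives the decay statement. It also gives

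$$|\alpha(t,y(t))-\zeta(t)|\lesssim\int|\zeta'(\tau)|\langle t-\tau\rangle^{-2}d\tau.$$

The bound on $\alpha_x$ is the dual of (a). ∎

## 4. Transfer of charge

We first study one ground state under a weak force. Write $Z=(\psi,\psi_t)$, and let $\mathbf Q=(P,Q_1,Q_2)$ collect the momentum and the charges of $\psi_1$ and $\psi_2$. With $\mathcal J(a,b)=(b,-a)$, these quantities generate the group of translations and phases $g=(y,\theta_1,\theta_2)$. Its action multiplies $\psi_i$ by $e^{-i\theta_i}$. We denote the symplectic form by $[\cdot,\cdot]$, so that $[\mathcal Ja,b]=\int\langle a,b\rangle$.

Near $Z_{j,0}$, the boosts $Z_q$ of $u_\omega\nu$, with $\nu$ real, are parametrized by $q=\mathbf Q(Z_q)$. They satisfy $DE=\Omega(q)\cdot D\mathbf Q$, where $\Omega=(v,\omega/\gamma,\omega/\gamma)$. By (4), $Z_{j,s}$ corresponds to the line

$$q(s)=q(0)+s(\varpi^1,1,0).$$

As in the modulation theory of [13], every nearby state can be written as $Z=g(Z_q+z)$. Here $z$ is symplectically orthogonal to the tangent space $T_q$ of the six-dimensional manifold $\{gZ_q\}$. This space is symplectic, because the $\mathbf Q_i$ commute and $D\mathbf Q\,\partial_qZ_q$ is the identity.

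**Lemma 6.** *Let $F_0(s)$ be smooth and compactly supported in $x$, with $D\mathbf Q(Z_{j,s})F_0(s)=q'(s)$. On a time interval of length $O(L)$ starting at $L$, suppose that*

$$\dot Z=\mathcal JDE(Z)+\mathbf F,\qquad\mathbf F=g\big(\dot sF_0(s)+F_1\big),\qquad|\dot s|+\int|\ddot s|\lesssim\frac1L.$$

*As long as $\eta=\|z\|+|q-q(s)|+1/L$ is small,*

$$|\dot g-\Omega(q(s))|\lesssim\eta+\|\mathbf F\|,\qquad\eta(t)\lesssim\eta(L)+\int_L^t\|F_1\|.$$

*Proof.* Let $\mathcal H$ be the Hessian of $E-\Omega(q)\cdot\mathbf Q$ at $Z_q$. By (1), it is the sum of a square and four scalar Schrödinger forms. Three of them have the positive zero mode $u_\omega$, and the fourth has the zero mode $u_\omega'$. By Sturm's theorem, $\mathcal H$ has one negative direction and a four-dimensional kernel, which lies in $T_q$.

The space $T_q$ also contains $\partial_\omega Z$, on which the form equals $-d''/\gamma<0$. Since $\mathcal HT_q$ lies in the span of the $D\mathbf Q_i$, the symplectic complement of $T_q$ is $\mathcal H$-orthogonal to $T_q$. Hence $\mathcal H$ is positive on this complement. It is coercive there, being a compact perturbation of a coercive form.

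The equation reads

$$\dot z+\dot q\cdot\partial_qZ_q+(\dot g-\Omega(q))\cdot\mathcal JD\mathbf Q(Z_q+z)=\mathcal{JH}z+O(\|z\|^2)+g^{-1}\mathbf F.$$

Since $\mathcal{JH}$ preserves $T_q$, pairing with $T_q$ gives $|\dot q|+|\dot g-\Omega(q)|\lesssim\|z\|^2+\|\mathbf F\|$. This proves the first estimate.

We have $\mathbf Q(Z)=q+O(\|z\|^2)$. So $\mathcal E=E(Z)-E(Z_{\mathbf Q(Z)})$ is comparable to $\|z\|^2$. Let $F^\perp$ be the symplectic projection of $F_0$ on the complement of $T_q$. Then

$$\begin{aligned}\dot{\mathcal E}&=\dot s\,(\mathcal Hz,F_0)+O(\eta^2/L+\eta\|F_1\|),\\ \tfrac d{dt}[z,F^\perp]&=(\mathcal Hz,F_0)+O(\eta^2+\|F_1\|),\\ \tfrac d{dt}(\mathbf Q(Z)-q(s))&=O(\eta/L+\|F_1\|).\end{aligned}$$

In the second line we used $[F_0,F^\perp]=[F^\perp,F^\perp]=0$. For a large constant $C$, the quantity

$$\mathcal E-\dot s[z,F^\perp]+|\mathbf Q(Z)-q(s)|^2+CL^{-2}$$

is comparable to $\eta^2$. Its derivative is $O(\eta^2/L+\eta\|F_1\|+\eta|\ddot s|)$. Gronwall's lemma gives the second estimate. ∎

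We now identify $F_0$. Put

$$S_s(\xi)=e^{i\gamma v(\lambda_s+\omega A)\xi}\,\Psi_{j,s}(\gamma\xi),\qquad\mathbf S_s=\big(S_s,\ -vS_s'-\tfrac i\gamma(\lambda_s+\omega A)S_s\big).$$

By Lorentz invariance, $e^{-i(\lambda_s+\omega A)t/\gamma}\mathbf S_s(x-vt)$ solves the linear equation for $w$ in the field of the uniformly moving ground state. On the side facing the other ground state, $S_s=\sum_\pm\kappa_\pm^{-1/2}e^{ip^1_\pm\xi}e_\pm$ for large $|\xi|$.

This wave exerts on $\psi$ the force $f_s=-\frac12\langle D\mathcal W\,S_s,S_s\rangle$. Its momentum and charge densities depend only on $x-vt$. Integrating their balance laws shows that $D\mathbf Q(Z_{j,s})(0,f_s)$ equals the net incoming flux.

Across a line of velocity $v$, the two plane waves carry the rightward fluxes

$$\kappa_\pm^{-1}p_\pm^0(c_\pm-v)\,(p_\pm^1,a_\pm,0)=\pm\gamma^{-1}(p^1_\pm,a_\pm,0).$$

By (2), $F_0=(-1)^j\frac\gamma J(0,f_s)$ satisfies the hypothesis of Lemma 6.

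Let $\bar v=(v_1+v_2)/2$. Fix $\varkappa>0$ with $8\varkappa<\min(v_2-v_1,\ c_+-v_2,\ v_1-c_-)$. Then fix $s_0>0$ such that, for $|s|\le s_0$:

- all the constructions above apply, and $|v_j(s)-v_j|<\varkappa/2$;
- the uniformly moving $Z_{j,s}$ satisfies the smallness hypothesis of Lemma 4 with $\delta_*/2$.

Note that $s_0$ depends only on the system.

A family of states depending on a large parameter $L$ is *admissible*, of type $\pm$ and width $r$, if up to $O(1/L)$ in $X$ it has the following form:

- $(\psi,\psi_t)=g_1Z_{1,s_1}+g_2Z_{2,s_2}$, with $|y_j-v_jL|\le\varkappa L$;
- $(w,w_t)$ is the value at time $L$ of a free wave of that type, whose envelope satisfies $\|\alpha\|\lesssim1$ and $\|\alpha_x\|\lesssim1/L$;
- $\alpha(L)$ is $O(L^{-\infty})$ in $L^2$ outside $|x-\bar vL|\le rL$.

Its *number* is $\mathcal N=p^0\|\alpha\|^2$. Up to $O(1/L)$, this is the conserved quantity $-\int\langle w_t,iw\rangle$. From now on, implicit constants may depend on the family and on $\beta$, but not on $L$.

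**Proposition 2.** *There are $r_0,K_0>0$, depending only on the system, with the following property. Let $\Phi(L)$ be admissible, with $r,\beta\le r_0$, $|s_j|\le s_0/2$ and $J\mathcal N\le s_0/4$. Then, at some time $L'\in[L,K_0L]$, the solution is admissible of the opposite type and of width $K_0(r+\beta)$.*

*For type $+$, $s_2$ increases by $J\mathcal N+o(1)$ and $s_1$ is unchanged. For type $-$, $s_1$ decreases by $J\mathcal N+o(1)$ and $s_2$ is unchanged.*

*Proof.* We treat type $+$; the other case is symmetric. Let $\alpha_+$ be the given envelope. Let $t_*$ be the time at which the line $x=\bar vL+c_+(t-L)$ meets the undisturbed trajectory of the second ground state. Let $L'$ be the time at which the line of velocity $c_-$ through that point meets $x=\bar vt$. The ratios $t_*/L$ and $L'/t_*$ lie in a fixed compact subset of $(1,\infty)$.

*Step 1: the bootstrap.* Let $\chi_1+\chi_2=1$ be smooth functions of $(x-\bar vt)/L$, with transition in $|x-\bar vt|\le\varkappa L$. We decompose each $\chi_j(\psi,\psi_t)$ as in Lemma 6, and let $\eta=\eta_1+\eta_2$. We keep $s_1$ constant. We write $s,y,\theta$ for the parameter, position and first phase of the second ground state.

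Let $\zeta_0(t)$ be a cut-off at scale $L$, equal to $1$ for $|t-t_*|\le K_1(r+\beta)L$ and supported in twice that interval. Define

$$\vartheta_\pm=p_\pm\cdot(t,y)-a_\pm\theta,\qquad\mathcal A=\zeta_0\,\kappa_+^{1/2}\alpha_+(t,y)e^{-i\vartheta_+},\qquad\dot s=\frac J\gamma|\mathcal A|^2 .$$

We work on an interval $[L,T]\subset[L,L']$ on which

$$|s|\le s_0,\qquad\eta\le L^{-3/4},\qquad\|w\|_\infty\le L^{-2/5}.\tag{10}$$

In the transition region the equation is linear, so the cut-offs produce a force $O(\eta/L)$. The force due to $w$ is $O(\|w\|_\infty^2)$. By the first estimate of Lemma 6,

$$\mathfrak e:=\sum_j|\dot g_j-\Omega(q(s_j))|\lesssim L^{-3/4}.$$

In particular $|y_j-v_jt|\le\varkappa t$.

The envelope $\alpha_+$ is negligible, that is $O(L^{-\infty})$, outside a strip of width $O((r+\beta)L)$ around its central line. The curve $y$ is straight up to $o(L)$ until it meets this strip, and it then crosses the strip transversally. So $(1-\zeta_0)\alpha_+(t,y)$ is negligible, for a constant $K_1$ depending only on the system.

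We have $|\mathcal A|\lesssim\|\alpha_+\|_\infty\lesssim L^{-1/2}$. Together with Lemma 5(a), this gives $|\dot s|+\int|\ddot s|\lesssim1/L$.

Since $|e^{-it(\epsilon-c_+\kappa)}-1|\lesssim\sqrt t\,|\kappa|$, the difference between $\alpha_+(t,x)$ and $\alpha_+(L,x-c_+(t-L))$ is $O(L^{-1/2})$ in $L^2$. Its derivative is $O(1/L)$ in $L^2$, so the difference is $O(L^{-3/4})$ uniformly. As $\kappa_+/\gamma=p_+^0(c_+-v)$, a change of variable gives

$$0\le s(T)-s(L)\le J\mathcal N+o(1),\tag{11}$$

with equality on the right if $T=L'$.

*Step 2: the reflected wave.* Extend $y$ and $\theta$ outside $[L,T]$ by uniform motion, with $s$ frozen. Put

$$\zeta_\pm=\mathcal A\,\kappa_\pm^{-1/2}e^{i\vartheta_\pm},\qquad\mathcal D=L^{-1}+L^{-1/2}\|\mathfrak e\|_{L^2(L,T)} .$$

The resonance gives $\dot\vartheta_\pm=\lambda_s/\gamma+O(\mathfrak e)$ for both signs. Hence $\dot\zeta_\pm$ and $\dot{\mathcal A}+i\lambda_s\mathcal A/\gamma$ are $O(\mathcal D)$ in $L^2_t$.

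Let $\alpha_-$ be the envelope given by Lemma 5(b) for $\zeta_-$. By that lemma, $\alpha_\pm-\zeta_\pm$ and all derivatives of $\alpha_\pm$ are $O(\mathcal D)$ in $L^2_t$, uniformly for bounded $\xi=x-y$.

Let $\chi_0(\xi)$ be a smooth step, equal to $1$ for $\xi\le-R_1-1$ and to $0$ for $\xi\ge-R_1$, where $R_1\ge R_0$ is a large constant. Define

$$\mathbf w_a=\mathcal Ae^{-i\theta A}\mathbf S_s(\xi)+\chi_0\sum_\pm\Big(\alpha_\pm-\zeta_\pm,\ \partial_t\alpha_\pm-ip_\pm^0(\alpha_\pm-\zeta_\pm)\Big)e^{-ip_\pm\cdot(t,x)}e_\pm .$$

Where $\chi_0=1$, this is exactly the sum of the two free waves. If $r_0$ is small, both are negligible near the first ground state throughout $[L,L']$.

Elsewhere, $\partial_t\mathbf w_a-\mathbf L_{\mathcal W(\psi)}\mathbf w_a$ is exponentially localized in $\xi$. Each of its terms contains one of the quantities estimated above, or is $O(|\mathcal A|(\mathfrak e+|\dot s|+\eta))$. So this error is

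$$O\big(\mathcal D+L^{-1/2}\|\eta\|_{L^2(L,T)}\big)\quad\text{in }L^2_t\|\cdot\|_+ .$$

At time $L$ we have $\mathcal A=0$, and $\alpha_-$ is concentrated to the right of $y$. Thus $\mathbf b=(w,w_t)-\mathbf w_a$ satisfies $\|\mathbf b(L)\|\lesssim1/L$.

*Step 3: the remainder.* Mollify the positions and phases in time at scale $L^{1/3}$. They and their first derivatives change by $o(1)$. Their second derivatives become $O(L^{-1}+L^{-3/4-1/3})=O(1/L)$.

So Lemma 4 applies to each $\chi_j\mathbf b$, with $\|\mathbf f\|\lesssim\|\mathbf b\|/L$. Put $\mathfrak b=\sum_j\|\chi_j\mathbf b\|_-$, each weight being centred at the corresponding ground state, and $\mathcal B=\|\mathfrak b\|_{L^2(L,T)}$. Gronwall's lemma gives

$$\sup\|\mathbf b\|+\mathcal B\lesssim\mathcal D+L^{-1/2}\|\eta\|_{L^2(L,T)}.$$

On the support of $\mathcal W(\psi)$ we have $|w_a|\lesssim L^{-1/2}$. By (10), $|w|^2\lesssim L^{-1}+L^{-2/5}\mathfrak b$ there. Thus $\mathfrak e\lesssim\eta+L^{-2/5}\mathfrak b$. The resulting term $L^{-9/10}\mathcal B$ in $\mathcal D$ can be absorbed, and

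$$\sup\|\mathbf b\|+\mathcal B+\mathcal D\lesssim L^{-1}+L^{-1/2}\|\eta\|_{L^2(L,T)}.\tag{12}$$

*Step 4: conclusion.* The leading force on the second ground state is $g_2|\mathcal A|^2(0,f_s)=g_2\dot sF_0$. For both ground states, the remaining force satisfies

$$\|F_1\|\lesssim\eta/L+L^{-1/2}\mathfrak b+\mathfrak b^2 .$$

By Lemma 6 and (12),

$$\eta(T)^2\lesssim L^{-2}+L^{-1}\int_L^T\eta^2 .$$

This holds for every $T$ allowed by (10). Although $\mathbf b$ depends on $T$, the function $\eta$ does not. Hence $\eta\lesssim1/L$, and every term of (12) is $O(1/L)$.

In particular $\|\partial_x\alpha_-\|\lesssim1/L$. Since $\alpha_-$ is concentrated on an interval of length $O(L)$, we get $\|\alpha_-\|\lesssim1$ and $\|w\|_\infty\lesssim L^{-1/2}$. Together with (11), this improves (10), so we may take $T=L'$.

At that time $\mathcal A=0$ and $\chi_0\alpha_+$ is negligible. By Lemma 5(b), $\alpha_-$ is concentrated within $K_0(r+\beta)L'$ of $\bar vL'$. So $\Phi(L')$ is admissible, and (11) gives the change of $s_2$. ∎

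*Proof of Theorem A.* Let $\sigma=s_0/4$, $v_1'=v_1(-\sigma)$ and $v_2'=v_2(\sigma)$. Given $\delta$, take a large integer $l$ and put $\mathcal N=\sigma/(Jl)$. Choose $r$ and $\beta$ so small that $2l$ iterations of $r\mapsto K_0(r+\beta)$ stay below $r_0$.

At time $L$, place $Z_{j,0}$ at $v_jL$. Add the wave of type $+$ with envelope

$$L^{-1/2}\alpha_0\big((x-\bar vL)/L\big),\qquad\alpha_0\in C_c^\infty(-r,r),\quad p_+^0\|\alpha_0\|^2=\mathcal N.$$

Cutting off its spectrum changes it by $O(L^{-\infty})$. The norm of this perturbation is at most $C\sqrt{\mathcal N}+o(1)$, with $C$ depending only on the system. It is less than $\delta$ if $l$, and then $L$, are large.

Apply Proposition 2 exactly $2l$ times. The number is conserved up to $o(1)$, and $l$ is fixed while $L\to\infty$. At the end, $s_1=-\sigma+o(1)$ and $s_2=\sigma+o(1)$, and the packet still has norm at most $C\sqrt{\mathcal N}+o(1)$. This proves the precise statement.

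The two final ground states are far apart, and their velocities differ from $v_1$ and $v_2$ by amounts independent of $\delta$. By Lemma 1, the final state is at a fixed positive distance from $\Gamma_{C_1,v_1}+\Gamma_{C_2,v_2}$. So the sum is not stable. ∎

## 5. Lyapunov functions

We return to a general system. As in [9, 14], we combine localized conservation laws into an almost decreasing quantity. To avoid a flatness assumption, we place the walls between the ground states by solving a maximization problem. This is reminiscent of Graf's construction in $N$-body scattering [8]. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $t\ge L$.

**Lemma 7.** *Let $\beta_j>0$ satisfy $\beta_j<\beta_l\gamma_{jl}$ for $j\ne l$. There is $r>0$ such that, for solutions of bounded energy on $[L,T]$ with $L$ large, there are partitions of unity $\chi_j(t,x)$ with $\chi_j=1$ on $|x-v_jt|\le rt$, for which*

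$$\mathcal L_0(t)=\sum_j\beta_j\gamma_j\int\chi_j(e-v_j\cdot p)\le\mathcal L_0(L)+o(1).$$

*Proof.* Put $\ell_j=\beta_j\gamma_j(v_j\cdot x-t)$. By hypothesis, $\ell_j$ exceeds the other $\ell_l$ by a multiple of $t$ in a cone around $x=v_jt$. Let $\rho$ be a smooth even probability density in the unit ball of $\mathbb R^N$. For $c\in\mathbb R^N$, set

$$g_c(t,x)=\int\max_j\big(\ell_j+c_j+\sqrt t\,z_j\big)\rho(z)\,dz,\qquad k_c=\Delta g_c-\partial_t^2g_c .$$

The integral is jointly convex in $(\ell+c,\sqrt t)$. So the space-time Hessian of $g_c$ is non-negative up to $O(t^{-3/2})$.

The function $k_c$ is supported in the set $S$ where the two largest $\ell_j+c_j$ differ by at most $2\sqrt t$. Its derivatives of order $i\le2$ are $O(t^{-(1+i)/2})$.

Let $\mathcal M(t,c)=\int\partial_tg_c\,e+Dg_c\cdot p$. The momentum flux is $\langle D_a\phi,D_b\phi\rangle+\delta_{ab}\mathfrak l$, where

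$$\mathfrak l=|\phi_t|^2-e=\tfrac14(\partial_t^2-\Delta)|\phi|^2+\tfrac12\langle DF(\phi),\phi\rangle-F(\phi).$$

Hence $\partial_t\mathcal M\ge\int k_c\mathfrak l-Ct^{-3/2}$. Define

$$G(t,c)=\int(g_c-g_0)e+\int_L^t\mathcal M(\tau,0)\,d\tau-\frac14\int k_c|\phi|^2 .$$

Then $\partial_tG=\mathcal M+O(t^{-1/2})$. Let $E_S$ be the energy in a unit neighbourhood of $S$. By (A2) and the Sobolev inequality on cubes of fixed size,

$$\partial_t^2G\ge-C\big(t^{-3/2}+t^{-1}E_S+t^{-1/2}E_S^{r_1/2}\big).\tag{13}$$

Fix $a>0$ with $(\frac12-a)r_1>1$. Let $c(t)$ maximize $G(t,c)-t^{a-1}|c|^2$, and call the maximum $G_*(t)$. Since $G$ is uniformly Lipschitz in $c$, we have $|c(t)|\lesssim t^{1-a}$.

Take second differences in $c_j$ with step $6\sqrt t$. By maximality, that of $G$ at $c(t)$ is at most $Ct^a$. That of $g_c$ is non-negative, and it is at least $\sqrt t$ wherever

$$\big|\ell_j+c_j-\max_{l\ne j}(\ell_l+c_l)\big|\le3\sqrt t.$$

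Summing over $j$, we obtain $E_S\lesssim t^{a-1/2}$ at $c=c(t)$.

Freezing $c=c(t)$ gives a $C^2$ function which touches $G_*$ from below at $t$. By (13), its second derivative at $t$ is at least $-Ct^{-1-a'}$, for some $a'>0$. Hence $G_*$ becomes convex after adding a second primitive of $Ct^{-1-a'}$. The monotonicity of subgradients gives

$$\mathcal M(t,c(t))\ge\mathcal M(L,c(L))-o(1).$$

Finally, take $\chi_j=\partial g_c/\partial c_j$ at $c=c(t)$. Then $\mathcal M=-\mathcal L_0+O(t^{-1/2})$. Since $c(t)=o(t)$, we have $\chi_j=1$ on the required cone. ∎

For a small $\kappa>0$ and a choice of $\omega_j'\in\{\omega_j\pm\kappa\}$, let $\mathfrak h_j=\gamma_j(e-v_j\cdot p)-\omega_j'\varrho$.

**Proposition 3.** *Assume (i) or (ii), and let $\kappa$, and then $\varepsilon$, be small. There are $\beta_j>0$ such that every solution with $\operatorname{dist}(\Phi(t),\Sigma(t,\varepsilon))\le\varepsilon$ on $[L,T]$ has a function $\mathcal L$ with the following properties:*

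*(a) $\mathcal L(t)\le\mathcal L(L)+o(1)$;*

*(b) if $\Phi(t)=\sum\Phi_j+R+o(1)$, with disjoint supports, $\Phi_j$ supported in $|x-v_jt|\le2\varepsilon t$ and $\|R\|\lesssim\varepsilon$, then*

$$c\|R\|^2-o(1)\le\mathcal L(t)-\sum_j\beta_j(H_{v_j}-\omega_j'Q)(\Phi_j)\le C\|R\|^2+o(1).$$

*Proof. Case (i).* The weights $\beta_j=1/|\omega_j'|$ satisfy the hypothesis of Lemma 7. The function $\mathcal L=\sum\beta_j\int\chi_j\mathfrak h_j$ differs from $\mathcal L_0$ by the constant $\pm Q$, which gives (a). Property (b) follows from the pointwise positivity in (1), since $\int|F(R)|\lesssim\|R\|^{r_1}$.

*Case (ii).* Take $\beta_j=1$ and $v_1<v_2$. Let $\Omega_i=(M_i^2-\partial_x^2)^{1/2}$. The half-waves $\frac12(\Omega_i\phi_i\pm i\partial_t\phi_i)$ diagonalize the free equation, and their squared norms add up to the free energy.

At wave number $\xi$, the group velocity is $c=\pm\xi/\Omega_i$, and the quadratic part of $\int\mathfrak h_j$ has the symbol

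$$h_j=\gamma_j(1-v_jc)\mp\omega_j'\frac{a_i}{M_i}\sqrt{1-c^2}.$$

This symbol is bounded below by a positive constant. For $c\le v_1$,

$$\frac{h_2-h_1}{\sqrt{1-c^2}}\ge\gamma_{12}-1-\frac{|\omega_1'-\omega_2'|}\mu>0,$$

and $h_2>h_1$ also at $c=-1$. The symmetric statement holds for $c\ge v_2$. So there is $r>0$ such that $h_2-h_1$ is uniformly positive for $c\le v_1+4r$ and uniformly negative for $c\ge v_2-4r$.

Smoothing the minimum, we find a uniformly positive symbol $h_0\le\min(h_1,h_2)$ which equals $h_1$ in the first range and $h_2$ in the second.

Take a smooth partition $\theta_1+\theta_0^2+\theta_2=1$ in the variable $y=x/t$. Here $\theta_1$ decreases from $1$ to $0$ on $[v_1+3r,v_1+4r]$, and $\theta_2$ increases from $0$ to $1$ on $[v_2-4r,v_2-3r]$.

For small $\varepsilon$, the solution is free in the region $v_1+r<y<v_2-r$. Cut it off smoothly to that region, leaving it unchanged on $[v_1+2r,v_2-2r]$. Let $\Psi$ be the vector of half-waves of the result. Define

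$$\mathcal L=\int\theta_1\mathfrak h_1+\int\theta_2\mathfrak h_2+\big(h_0(D)\theta_0\Psi,\theta_0\Psi\big)_{L^2}.$$

Property (b) follows as before.

We differentiate the first two terms by the local conservation laws, and the third by the half-wave equation. The diagonal part of the flux of $\mathfrak h_j$ has symbol $ch_j$. Its off-diagonal part pairs half-waves of opposite signs, which oscillate with frequency $2\Omega_i\ge2\min M_i$. These terms carry a factor $1/t$, so one integration by parts in time bounds their total contribution by $O(1/L)$.

Each further commutator of a function of $x/t$ with a Fourier multiplier gains a factor $1/t$. Therefore

$$\mathcal L(t)-\mathcal L(L)=\int_L^t\big(\mathfrak s(x/\tau,D)\Psi,\Psi\big)_{L^2}\frac{d\tau}\tau+O(1/L),$$

$$\mathfrak s=(c-y)\big[\theta_1'(h_1-h_0)+\theta_2'(h_2-h_0)\big].$$

On the support of the first term $c\ge y$, and on that of the second $c\le y$. So $\mathfrak s\le0$.

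We use the sharp Gårding inequality [15, Chapter 4]: a non-positive symbol, bounded with all its derivatives, satisfies $\operatorname{Re}\mathfrak s(x/\tau,D)\le C/\tau$. This proves (a). ∎

*Proof of Theorem B.* Suppose that stability fails for a small $\varepsilon$. Then there are solutions with $L\to\infty$ and $\operatorname{dist}(\Phi(L),\Sigma(L,o(1)))\to0$, each having a first time $T$ at which $\operatorname{dist}(\Phi(T),\Sigma(T,\varepsilon))=\varepsilon$.

Let $t\in[L,T]$. Around each centre $y_j$ there is an annulus of unit width, with radius between $\varepsilon t/4$ and $\varepsilon t/2$, on which $\Phi(t)$ has norm $o(1)$. Cutting there gives a decomposition as in Proposition 3(b), with $\Delta_j:=Q(\Phi_j)-C_j=O(\varepsilon)$.

Choose $\omega_j'=\omega_j-\kappa\operatorname{sgn}\Delta_j$, with either sign if $\Delta_j=0$. Since $m$ is differentiable at $C_j$, for small $\varepsilon$ we have

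$$m_{C_j+\Delta_j}-m_{C_j}-\omega_j'\Delta_j\ge\tfrac\kappa2|\Delta_j|.$$

Moreover $\mathcal L(L)=\sum\beta_j(m_{C_j}-\omega_j'C_j)+o(1)$. Proposition 3 therefore gives

$$\sum_j\beta_j\Big(H_{v_j}(\Phi_j)-m_{C_j+\Delta_j}+\frac\kappa2|\Delta_j|\Big)+c\|R\|^2\le o(1).$$

By Lemma 1, uniformly on $[L,T]$,

$$\Phi(t)=\sum_j\tilde\Phi_j(\cdot-y_j(t))+o(1),\qquad\tilde\Phi_j\in K_j,\quad|y_j(t)-v_jt|\le2\varepsilon t .$$

It remains to control the centres. Let $\zeta$ be a cut-off equal to $1$ on the ball of radius $3\varepsilon$ and supported in the ball of radius $4\varepsilon$. Put

$$Y_j(t)=\int(x-v_jt)\,\zeta(x/t-v_j)\,e\,dx .$$

Since $P=v_jE$ on $K_j$, we have $\dot Y_j=\int\zeta\,(p-v_je)+o(1)=o(1)$. As $Y_j(L)=o(L)$, it follows that $Y_j(T)=o(T)$. On the other hand,

$$Y_j(T)=\gamma_jm_{C_j}\big(y_j(T)-v_jT\big)+o(T).$$

Thus $y_j(T)-v_jT=o(T)$, and $\operatorname{dist}(\Phi(T),\Sigma(T,\varepsilon))\to0$. This contradicts the choice of $T$. ∎
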